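\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{Risk bounds for needlet inversion of the Radon transform by Poisson kernel domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the $L^p$ risk bounds ($1\le p\le\infty$) of Kerkyacharian, Kyriazis, Le Pennec, Petrushev and Picard for the linear needlet estimator in noisy Radon inversion. The smoothing kernel of the estimator is shown to be dominated by a Poisson kernel. This one inequality controls both the bias and the stochastic error, for every $p$.
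\end{abstract}

\section{Introduction}

A basic task of tomography is to estimate a function on the unit ball of $\bR^d$ from noisy values of its integrals over hyperplanes. Kerkyacharian, Kyriazis, Le Pennec, Petrushev and Picard \cite{KKLPP} proposed a linear estimator built from needlets, which are localized polynomials adapted to the Singular Value Decomposition (SVD) of the Radon transform. Their main result \cite[Theorem 4.3]{KKLPP} bounds its $L^p$ risk over Besov balls for all $1\le p\le\infty$, with a change of rate at $p=4$. In this paper we give an elementary proof of that theorem, for the same estimator and the same range of parameters.

The original proof uses much of the theory of needlets on the ball. It needs the nearly exponential kernel localization and the cubature weight estimates of Petrushev and Xu \cite{PX}, the two-sided estimates of needlet norms from \cite{KPX}, and a bound for needlet sums derived from the Fefferman--Stein maximal inequality. The later work on thresholding \cite{KLP} is built on the same theory. The bias alone can also be treated through Ces\`aro summability on the ball (see \cite{Xu99,DX}), which in turn rests on estimates or positivity theorems for sums of Jacobi polynomials.

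The idea here is to replace all these tools by a single inequality,
\[
|A_j(x,y)|\le\kappa K_j(x,y),
\]
where $A_j$ is the smoothing kernel of the estimator and $K_j$ is the classical Poisson kernel of the unit ball of $\bR^{d+2}$, integrated over circles. The inequality follows from Poisson's formula, Fourier inversion on the line and the triangle inequality. Since $K_j$ has mass one, it bounds the bias. On the diagonal it bounds the variance of the estimator at each point, and integration gives the $L^p$ risk. The maximum of $K_j$ then reduces the uniform loss to a finite exponent. No estimate of an individual needlet or orthogonal polynomial is needed.

Several ingredients are borrowed. That the estimator is a smooth multiplier in the SVD basis is observed in \cite[\S3.3]{KKLPP}. The passage from the ball to a sphere is classical, and our formula for $K_j$ is the Abel sum of Xu's formula for the reproducing kernels \cite{Xu99}; see also \cite{DX}. Writing a multiplier as a Fourier integral of a semigroup at complex times is a standard method \cite{DOS}, applied to frames of needlet type, with the heat semigroup, by Coulhon, Kerkyacharian and Petrushev \cite[\S3.1]{CKP}. For Poisson kernels at complex times we refer to Kriegler \cite{Kr} in the Euclidean case and to ter Elst and Ouhabaz \cite{EO} for smooth bounded domains. Our inequality \eqref{complex} is a version of the bound of \cite{EO} for the unit ball, where the explicit kernel makes the proof a few lines long. Treating the uniform norm of a random polynomial by high moments is in the spirit of Salem and Zygmund \cite{SZ}. Thus the kernel estimates below are of a known kind. The contribution is their short derivation and the direct path from them to the risk bounds.

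Section 2 describes the model. In Section 3 we define the estimator and prove the kernel inequality. The risk bounds are stated and proved in Section 4. For completeness, the appendix (Section 5) verifies the classical SVD identity on which the definition of the estimator rests.

\section{The Radon transform in white noise}

\subsection{The observations}

Let $d\ge2$ and let $B^d$ be the closed unit ball of $\bR^d$. The norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ of functions on $B^d$ refer to Lebesgue measure, and $\sigma$ denotes surface measure on a unit sphere. For $\theta\in\bS^{d-1}$ and $-1<t<1$ put
\[
Rf(\theta,t)=\int_{y\perp\theta,\ t\theta+y\in B^d}f(t\theta+y)\,dy,
\qquad
d\mu(\theta,t)=\frac{d\sigma(\theta)\,dt}{(1-t^2)^{(d-1)/2}}.
\]
The model is $dY=Rf\,d\mu+\eps\,dW$. That is, the data are the variables
\[
\int g\,dY=\langle Rf,g\rangle_\mu+\eps W_g,\qquad g\in L^2(\mu),
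\]
where $(W_g)$ is a centered Gaussian family with $\bE W_gW_h=\langle g,h\rangle_\mu$.

\subsection{Polynomials and the SVD}

Let $\Pi_n$ denote the polynomials of degree at most $n$ on $\bR^d$, and let $\cV_k$ be the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k$, with $\cV_0=\Pi_0$. Choose a real orthonormal basis $\{f_{k,m}\}_m$ of $\cV_k$. The projector onto $\cV_k$ has kernel
\[
L_k(x,y)=\sum_m f_{k,m}(x)f_{k,m}(y).
\]
The SVD of $R$ \cite{Da,Lo} is expressed by the identity
\begin{equation}\label{svd}
\langle Rf,RQ\rangle_\mu=\lambda_k^2\langle f,Q\rangle,
\qquad
\lambda_k^2=\frac{2^d\pi^{d-1}}{(k+1)\cdots(k+d-1)},
\end{equation}
valid for $Q\in\cV_k$ and $f\in L^1(B^d)$; see the appendix. Hence the functions $g_{k,m}=\lambda_k^{-1}Rf_{k,m}$ are orthonormal in $L^2(\mu)$, and
\begin{equation}\label{sequence}
\widehat b_{k,m}:=\frac1{\lambda_k}\int g_{k,m}\,dY
=\langle f,f_{k,m}\rangle+\frac{\eps}{\lambda_k}Z_{k,m},
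\end{equation}
where the $Z_{k,m}$ are independent standard normal variables.

\section{The linear estimator and its kernel}

Fix $a\in C^\infty[0,\infty)$ with $0\le a\le1$, $a=1$ on $[0,1/2]$ and $a=0$ on $[1,\infty)$. In this section $j\ge0$ is an integer, $N=2^j$, and $c$ denotes constants depending only on $d$.

\subsection{The needlet estimator}

Let $A_j$ be the integral operator on $B^d$ with kernel
\[
A_j(x,y)=\sum_{k<N}a(k/N)L_k(x,y).
\]
Take any cubature formula on $B^d$ which is exact on $\Pi_{2N}$, with nodes $\xi\in\chi_j$ and weights $\omega_\xi>0$; the one used in \cite{KKLPP} is of this kind. The needlets and the estimator of \cite{KKLPP} are
\[
\phi_{j,\xi}=\sqrt{\omega_\xi}\sum_{k<N}\sqrt{a(k/N)}\,L_k(\cdot,\xi),
\qquad
\widehat f_j=\sum_{\xi\in\chi_j}\Big(\sum_{k<N}\sum_m\widehat b_{k,m}\langle f_{k,m},\phi_{j,\xi}\rangle\Big)\phi_{j,\xi}.
\]
By exactness, the sum $\sum_\xi\phi_{j,\xi}(x)\phi_{j,\xi}(y)$ is an integral over $B^d$, which by orthogonality equals $A_j(x,y)$. Summing first over $\xi$, we therefore get
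\begin{equation}\label{estimator}
\widehat f_j=\sum_{k<N}a(k/N)\sum_m\widehat b_{k,m}f_{k,m}.
\end{equation}
From now on only this form of the estimator is used.

\subsection{The Poisson kernel}

For $y\in B^d$ and $|\varphi|\le\pi$ put
\[
w(y)=\sqrt{1-|y|^2},\qquad
y_\varphi=\big(y,\,w(y)\cos\varphi,\,w(y)\sin\varphi\big)\in\bS^{d+1}.
\]
The surface element of this parametrization is $w\sqrt{1+|\nabla w|^2}=1$, so that
\begin{equation}\label{archimedes}
\int_{\bS^{d+1}}F\,d\sigma=\int_{B^d}\int_{-\pi}^{\pi}F(y_\varphi)\,d\varphi\,dy.
\end{equation}
If $X,X'\in\bS^{d+1}$ make an angle $\gamma$ and $z$ is complex with $|z|<1$, define
\begin{equation}\label{defH}
H_z(X,X')=\frac1{|\bS^{d+1}|}\,
\frac{(1-z)(1+z)}{(1-ze^{i\gamma})^{d/2+1}(1-ze^{-i\gamma})^{d/2+1}}.
\end{equation}
The numbers $1-ze^{\pm i\gamma}$ have positive real part and we take principal powers. Thus $H_z$ is jointly continuous and holomorphic in $z$. For $0\le r<1$,
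\[
H_r(X,X')=\frac1{|\bS^{d+1}|}\,\frac{1-r^2}{|rX-X'|^{d+2}}
\]
is the Poisson kernel of the unit ball of $\bR^{d+2}$. We transfer it to $B^d$ by setting
\[
P_z(x,y)=\int_{-\pi}^{\pi}H_z(x_0,y_\varphi)\,d\varphi,
\qquad K_j=P_{e^{-1/N}}.
\]
We use two textbook facts \cite[Chapters 1 and 5]{ABR}. First, a polynomial of degree at most $k$ which is orthogonal on the sphere to all polynomials of degree less than $k$ agrees there with a homogeneous harmonic polynomial $h$ of degree $k$. Second, Poisson's formula $\int H_r(X,X')h(X')\,d\sigma(X')=h(rX)$ holds for such $h$.

\begin{lemma}\label{lem:poisson}
For $|z|<1$, $x\in B^d$ and $Q\in\cV_k$,
\begin{equation}\label{eigen}
\int_{B^d}P_z(x,y)Q(y)\,dy=z^kQ(x).
\end{equation}
The kernel $K_j$ is positive and symmetric, and
\begin{equation}\label{size}
\int_{B^d}K_j(x,y)\,dy=1,\qquad
K_j(x,y)\le cN^{d+1},\qquad
K_j(x,x)\le\frac{cN^d}{w(x)}.
\end{equation}
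\end{lemma}

\begin{proof}
A monomial on $\bR^{d+2}$ of degree less than $k$ takes at $y_\varphi$ the value $y^\alpha w(y)^{l+n}\cos^l\varphi\,\sin^n\varphi$. Its integral in $\varphi$ vanishes if $l+n$ is odd, and belongs to $\Pi_{k-1}$ if $l+n$ is even. By \eqref{archimedes}, the function $y_\varphi\mapsto Q(y)$ is orthogonal on $\bS^{d+1}$ to all these monomials. So it is the restriction of a homogeneous harmonic polynomial $h$ of degree $k$. For $z=r\in[0,1)$, the left side of \eqref{eigen} is then $h(rx_0)=r^kQ(x)$. Both sides are holomorphic in $z$, and \eqref{eigen} follows.

The kernel $K_j$ is clearly positive. It is symmetric because the inner product of $x_0$ and $y_\varphi$ is $x\cdot y+w(x)w(y)\cos\varphi$. Its mass is given by \eqref{eigen} with $Q=1$. For $r=e^{-1/N}$ we have $r\ge1/e$ and $1/(2N)\le1-r\le1/N$. Since $|rX-X'|^2=(1-r)^2+r|X-X'|^2$, this gives
\[
K_j(x,y)\le cN^{d+1}\int_{-\pi}^{\pi}\frac{d\varphi}{(1+N|x_0-y_\varphi|)^{d+2}}.
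\]
The integral is at most $2\pi$. For $y=x$ it is also at most $c/(Nw(x))$, because $|x_0-x_\varphi|=2w(x)|\sin(\varphi/2)|\ge2w(x)|\varphi|/\pi$.
\end{proof}

\subsection{Domination of the smoothing kernel}

\begin{proposition}\label{prop:dom}
There is a constant $\kappa$, depending only on $d$ and $a$, such that
\[
|A_j(x,y)|\le\kappa K_j(x,y),\qquad x,y\in B^d,\quad j\ge0.
\]
\end{proposition}

\begin{proof}
Extend $a$ to a smooth compactly supported function on $\bR$. By Fourier inversion, $e^ta(t)=\int_\bR\beta(u)e^{itu}\,du$ for a Schwartz function $\beta$. With $r=e^{-1/N}$ and $z_u=re^{iu/N}$, this gives $a(k/N)=\int_\bR\beta(u)z_u^k\,du$ for all $k\ge0$. Consequently
\begin{equation}\label{fourier}
A_j(x,y)=\int_\bR\beta(u)P_{z_u}(x,y)\,du.
\end{equation}
Indeed, both sides are continuous in $y$, and by \eqref{eigen} they have the same integral against every polynomial.

Since $1-r=r(e^{1/N}-1)\ge r/N$, we have $|z_u-r|\le r|u|/N\le|u|(1-r)$. So for $|\zeta|=1$ the numbers $|1-z_u\zeta|$ and $|1-r\zeta|$ differ by at most $|u|(1-r)$, and both are at least $1-r$. Hence each is at most $1+|u|$ times the other. Applying this to the four factors in \eqref{defH}, where $\zeta=\pm1,e^{\pm i\gamma}$, we obtain
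\begin{equation}\label{complex}
|H_{z_u}|\le(1+|u|)^{d+4}H_r.
\end{equation}
Integration in $\varphi$ gives $|P_{z_u}|\le(1+|u|)^{d+4}K_j$. By \eqref{fourier}, the proposition holds with $\kappa=\int_\bR|\beta(u)|(1+|u|)^{d+4}\,du$.
\end{proof}

\section{The risk of the estimator}

\subsection{Besov spaces}

Let $E_n(f,p)=\inf_{Q\in\Pi_n}\|f-Q\|_p$. As in \cite{KKLPP,KPX}, for $s>0$ and $1\le p\le\infty$ the space $B^{s,0}_{p,\infty}$ consists of those $f\in L^p(B^d)$ for which
\[
\|f\|_{B^{s,0}_{p,\infty}}=\|f\|_p+\sup_{n\ge1}n^sE_n(f,p)<\infty.
\]

\subsection{Upper bounds for the risk}

We write $U\sim V$ when $U/V$ lies between two fixed positive constants. From now on $c$ may depend on these constants and on $d,a,p,s$, but on nothing else.

\begin{theorem}[{\cite[Theorem 4.3]{KKLPP}}]\label{thm:main}
Let $1\le p\le\infty$, $s>0$ and $\|f\|_{B^{s,0}_{p,\infty}}\le M$. In the two bounds containing a logarithm, let $M\ge2\eps$.
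\begin{enumerate}
\item For $p=\infty$ and $M2^{-J(s+d)}\sim\eps$,
\[
\bE\|f-\widehat f_J\|_\infty\le cM^{\frac d{s+d}}\eps^{\frac s{s+d}}\sqrt{\log(M/\eps)}.
\]
\item For $4\le p<\infty$ and $M2^{-Js}\sim\eps2^{J(d-2/p)}$,
\[
\bE\|f-\widehat f_J\|_p^p\le cM^{\frac{(d-2/p)p}{s+d-2/p}}\eps^{\frac{sp}{s+d-2/p}},
\]
the right side being multiplied by $\log(M/\eps)$ if $p=4$.
\item For $1\le p<4$ and $M2^{-Js}\sim\eps2^{J(d-1/2)}$,
\[
\bE\|f-\widehat f_J\|_p^p\le cM^{\frac{(d-1/2)p}{s+d-1/2}}\eps^{\frac{sp}{s+d-1/2}}.
\]
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks.}
\begin{itemize}
\item A condition such as $M\ge2\eps$ is implicit in \cite{KKLPP}, since the logarithm vanishes at $M=\eps$. It can be dropped if one writes $\log(2+M/\eps)$.
\item The smoothness of $a$ serves only to make $\kappa$ finite, so $a\in C^{d+6}$ is enough.
\item For $p=\infty$ one may instead take $M2^{-J(s+d)}\sim\eps\sqrt{\log(M/\eps)}$. Estimates \eqref{bias} and \eqref{noise-infty} below then give the smaller bound $cM^{d/(s+d)}\big(\eps\sqrt{\log(M/\eps)}\big)^{s/(s+d)}$. This is the order in $\eps$ of the lower bound in \cite[Theorem 3(a)]{KLP}.
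\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}

Put $N=2^J$ and let $Z$ be a standard normal variable. By \eqref{sequence} and \eqref{estimator},
\begin{equation}\label{split}
\widehat f_J=A_Jf+\eps G,\qquad
G=\sum_{k<N}\frac{a(k/N)}{\lambda_k}\sum_mZ_{k,m}f_{k,m}.
\end{equation}

\medskip\noindent\textit{The bias.}
Since $K_j(x,\cdot)$ is a probability density, Proposition \ref{prop:dom} and Jensen's inequality give
\begin{equation}\label{jensen}
|A_jh(x)|^q\le\kappa^q\int_{B^d}K_j(x,y)|h(y)|^q\,dy,\qquad 1\le q<\infty.
\end{equation}
Integrating in $x$ and using the symmetry of $K_j$, we get $\|A_jh\|_p\le\kappa\|h\|_p$ for $p<\infty$. For $p=\infty$ this is immediate from the proposition. If $Q$ has degree at most $N/2$, then $A_JQ=Q$ and so $\|f-A_Jf\|_p\le(1+\kappa)\|f-Q\|_p$. Taking the infimum over $Q$ (or $Q=0$ when $J=0$) yields
\begin{equation}\label{bias}
\|f-A_Jf\|_p\le cMN^{-s}.
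\end{equation}

\medskip\noindent\textit{The variance.}
For $k<N$ we have $\lambda_k^{-2}\le cN^{d-1}$. Also $a^2\le a$ and $L_k(x,x)\ge0$. By Proposition \ref{prop:dom} and \eqref{size}, the centered Gaussian variable $G(x)$ therefore has variance
\begin{equation}\label{variance}
\begin{split}
v(x)=\sum_{k<N}\frac{a(k/N)^2}{\lambda_k^2}L_k(x,x)
&\le cN^{d-1}A_J(x,x)\\
&\le cN^{2d-1}\min\{N,1/w(x)\}.
\end{split}
\end{equation}

\medskip\noindent\textit{The stochastic error for $p<\infty$.}
By Fubini's theorem, $\bE\|G\|_p^p=\bE|Z|^p\int_{B^d}v(x)^{p/2}\,dx$. Pass to polar coordinates with $\rho=|x|$, use $\rho^{d-1}\le\rho$, and substitute $t=\sqrt{1-\rho^2}$. Then \eqref{variance} gives
\[
\bE\|G\|_p^p\le cN^{(d-1/2)p}\int_0^1\min\{N,1/t\}^{p/2}\,t\,dt.
\]
The last integral equals $\frac12N^{p/2-2}+\int_{1/N}^1t^{1-p/2}\,dt$. Hence
\begin{equation}\label{noise-p}
\bE\|G\|_p^p\le c
\begin{cases}
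N^{(d-1/2)p},&1\le p<4,\\
(J+1)N^{(d-1/2)p},&p=4,\\
N^{(d-2/p)p},&4<p<\infty.
\end{cases}
\end{equation}

\medskip\noindent\textit{The stochastic error for $p=\infty$.}
Take $q=2(J+1)$, so that $(2N)^{1/q}=\sqrt2$. Since $G\in\Pi_N$, we have $G=A_{J+1}G$. By \eqref{jensen} and \eqref{size},
\[
\|G\|_\infty\le\kappa\big(c(2N)^{d+1}\big)^{1/q}\|G\|_q\le c\|G\|_q,
\]
with constants independent of $q$. As $q$ is even, $\bE Z^q=1\cdot3\cdots(q-1)\le q^{q/2}$. Moreover $v\le cN^{2d}$ by \eqref{variance}. Therefore
\begin{equation}\label{noise-infty}
\bE\|G\|_\infty\le c\big(\bE\|G\|_q^q\big)^{1/q}
\le c\sqrt q\,\Big(\int_{B^d}v^{q/2}\,dx\Big)^{1/q}
\le c\sqrt{J+1}\,N^d.
\end{equation}

\medskip\noindent\textit{The choice of $J$.}
Let $\nu=\max\{d-1/2,\,d-2/p\}$, so that $\nu=d$ for $p=\infty$. In all three cases the hypothesis on $J$ says that $N^{s+\nu}\sim M/\eps$. Thus
\[
MN^{-s}\sim\eps N^\nu\sim M^{\frac\nu{s+\nu}}\eps^{\frac s{s+\nu}},
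\]
and $J+1\le c\log(M/\eps)$ if $M\ge2\eps$. By \eqref{split},
$\|f-\widehat f_J\|_p\le\|f-A_Jf\|_p+\eps\|G\|_p$.
Part 1 now follows from \eqref{bias} and \eqref{noise-infty}. Parts 2 and 3 follow from \eqref{bias} and \eqref{noise-p} after raising this inequality to the power $p$. \qed

\section{Appendix: proof of identity (\ref{svd})}

The result is classical; see \cite{Da,Lo}, and \cite{Xu07} for formula \eqref{ridge} below. Let $C_k=C_k^{d/2}$ be the Gegenbauer polynomials. They are orthogonal on $[-1,1]$ for the weight $(1-t^2)^{(d-1)/2}$, and their values at $1$ and squared norms are
\[
C_k(1)=\frac{\Gamma(k+d)}{k!\,\Gamma(d)},\qquad
h_k=\frac{2^{2-d}\pi\,\Gamma(k+d)}{(2k+d)\,k!\,\Gamma(d/2)^2}.
\]
For $Q\in\cV_k$ we have
\[
RQ(\theta,t)=(1-t^2)^{(d-1)/2}\int_{y\perp\theta,\ |y|\le1}Q\big(t\theta+\sqrt{1-t^2}\,y\big)\,dy.
\]
Terms odd in $y$ cancel, so the integral is a polynomial in $t$ of degree at most $k$. It equals $|B^{d-1}|Q(\theta)$ at $t=1$. For $n<k$ we have $\int_{-1}^1t^nRQ(\theta,t)\,dt=\int_{B^d}(x\cdot\theta)^nQ(x)\,dx=0$, so this polynomial is a multiple of $C_k$. Thus
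\begin{equation}\label{ridge}
RQ(\theta,t)=|B^{d-1}|\,(1-t^2)^{(d-1)/2}\,\frac{C_k(t)}{C_k(1)}\,Q(\theta).
\end{equation}
In particular, both sides of \eqref{svd} vanish if $f\in\cV_l$ with $l\ne k$. Let $f\in\cV_k$. The polynomials $x\cdot\nabla f-kf$ and $x\cdot\nabla Q-kQ$ have degree less than $k$, so the divergence theorem gives
\[
\int_{\bS^{d-1}}fQ\,d\sigma=\int_{B^d}\operatorname{div}(xfQ)\,dx=(2k+d)\langle f,Q\rangle.
\]
Together with \eqref{ridge}, this proves \eqref{svd} for such $f$, with
\[
\lambda_k^2=\frac{|B^{d-1}|^2(2k+d)h_k}{C_k(1)^2}=\frac{2^d\pi^{d-1}k!}{\Gamma(k+d)}.
\]
Here we used $|B^{d-1}|=\pi^{(d-1)/2}/\Gamma(\frac{d+1}2)$ and $\sqrt\pi\,\Gamma(d)=2^{d-1}\Gamma(\frac d2)\Gamma(\frac{d+1}2)$. Hence \eqref{svd} holds for all polynomials $f$. Finally, $(1-t^2)^{-(d-1)/2}RQ$ is bounded and $\int_{-1}^1|Rf(\theta,t)|\,dt\le\|f\|_1$. So both sides of \eqref{svd} are continuous in $f\in L^1(B^d)$, and the identity extends by density. \qed

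\end{document}
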